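\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Rm}{Rm}

\title{The Erd\H{o}s--R\'enyi conjecture by counting embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shelah's theorem that a graph on $n$ nodes with no
clique or independent set of size $c_1\log n$ has at least $2^{c_2n}$
non-isomorphic induced subgraphs, where $c_2>0$ depends only on $c_1$. One
induction bounds the number of embeddings of an arbitrary graph into such a
graph, and the binomial theorem finishes the proof.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For a graph $G$, write $\Rm(G)$ for the largest size of a clique or independent
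set, and $I(G)$ for the number of isomorphism types of induced subgraphs. The
following was conjectured by Erd\H{o}s and R\'enyi and proved by Shelah
\cite{Sh98}:
\begin{itemize}
\item[$(*)$] to each $c_1>0$ there corresponds $c_2>0$ such that, for all large
$n$ and all graphs $G$ on $n$ nodes,
\[
\Rm(G)<c_1\log n\quad\Longrightarrow\quad I(G)\ge 2^{c_2n}.
\]
\end{itemize}
By Erd\H{o}s and Szekeres \cite{ErSz}, $\Rm(G)$ is always at least of order
$\log n$, and by Erd\H{o}s \cite{Er} random graphs attain this order. Before
$(*)$ was known, polynomial lower bounds on $I(G)$ were obtained under much
weaker hypotheses by Alon and Bollob\'as \cite{AlBl} and by Erd\H{o}s and Hajnal
\cite{EH}. Alon and Hajnal \cite{AH} came close to $(*)$ with the bound
\[
I(G)\ge 2^{\,n/(2t^{20\log(2t)})},\qquad t=\Rm(G).
\]

The only earlier proof of $(*)$ that we know is Shelah's. It chooses a random
set $A$ which separates all pairs of nodes with sufficiently different
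neighbourhoods, and shows that there are few neighbourhood classes over $A$ if
$I(G)$ is small. It then packs the classes with cliques and independent sets of
constant size, thins these blocks out by a free set argument until they form a
blow-up, and applies an estimate for off-diagonal Ramsey numbers to the blow-up.

We show instead that no isomorphism type occurs too often: a graph on $k$ nodes
has at most $r^kn^{r\sqrt n}$ embeddings into $G$, where $r$ depends only on
$c_1$. This is proved by deleting one node at a time. The random set, the
classes, the packing, the thinning and the off-diagonal estimate all disappear.
The only result we quote is the finite Ramsey theorem, with no bound.

The ingredients have precedents. From \cite{Sh98} we keep the idea that a
homogeneous block of nodes which look alike can be added to a clique or an
independent set all at once. The division into neighbours and non-neighbours is
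that of \cite{ErSz}. The double count in $(*)_2$ below is modelled on the
inductive proof of the Sauer--Shelah lemma \cite{Sa,Sh72} and of its versions for
larger alphabets, due to Natarajan \cite{Na} and, closest to our situation, to
Daniely, Schapira and Shahaf \cite{DSS}. Estimating $I(G)$ through the sizes of
the isomorphism classes is a familiar method for random graphs; see Krivelevich
and Zhukovskii \cite{KZ}. What appears to be new is the application of the double
count to embeddings, where it splits into a product that can be controlled by the
clique and independence numbers.

\section{}

\begin{notation}
Logarithms are to base $2$. Graphs are finite and simple, and may have no nodes.
The node set of $G$ is $V^G$, and $|G|=|V^G|$. We write $F\subseteq G$ when $F$
is an induced subgraph of $G$. The largest sizes of a clique and of an
independent set in $G$ are $\omega(G)$ and $\alpha(G)$.

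For non-empty $B\subseteq V^G$, let $G_B^+$ be the subgraph induced on the nodes
outside $B$ which are adjacent to every node of $B$. Let $G_B^-$ be the subgraph
induced on the nodes outside $B$ which are adjacent to no node of $B$. When
$B=\{v\}$ we write $G_v^+$ and $G_v^-$.
\end{notation}

\begin{definition}
An \emph{embedding} of $H$ into $G$ is an injection $V^H\to V^G$ which preserves
both adjacency and non-adjacency. The number of embeddings is $\emb(H,G)$. It
equals $1$ when $|H|=0$.
\end{definition}

\begin{theorem}
For every $c_1>0$ there is a positive integer $r$ such that every graph $G$ on
$n$ nodes with $\omega(G),\alpha(G)\le c_1\log n$ satisfies
\[
I(G)\ge\Bigl(1+\frac1r\Bigr)^{n}\,n^{-r\sqrt n}.
\]
In particular, if $0<c_2<\log(1+1/r)$, then $I(G)\ge2^{c_2n}$ once $n$ is large
in terms of $c_1$ and $c_2$.
\end{theorem}

\begin{remark}
1) The bound $(*)_4$ below holds for every graph $H$. So it also shows that $G$
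has at most $r^nn^{r\sqrt n}$ automorphisms, and that for each $k$ it has at
least $\binom nk r^{-k}n^{-r\sqrt n}$ non-isomorphic induced subgraphs on exactly
$k$ nodes.

2) For large $c_1$ the proof allows $m=O(c_1\log c_1)$ and, by \cite{ErSz},
$r=4^m$. This gives $c_2=2^{-O(c_1\log c_1)}$, a bound of the same form as the
one given by \cite{Sh98}.
\end{remark}

\begin{proof}[Proof of the theorem]
Put $\lambda=2^{1/(4c_1)}>1$, and fix a positive integer $m$ with
\[
\lambda^{-1}+\lambda^{-m}\le1 .
\]
By Ramsey's theorem \cite{Ra} there is a positive integer $r$ such that every
graph on $r$ nodes has a clique or an independent set of size $m$. Give each
graph $F$ the weight
\[
w(F)=\lambda^{\omega(F)+\alpha(F)}\ge1 .
\]

First, for every graph $F$ and every set $B$ of $r$ nodes of $F$,
\begin{equation}
w(F_B^+)+w(F_B^-)\le w(F).\tag*{$(*)_1$}
\end{equation}
[Why? Let $a$ and $b$ be the largest sizes of a clique and of an independent set
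inside $B$. The union of a clique in $B$ and a clique of $F_B^+$ is a clique, so
$\omega(F_B^+)\le\omega(F)-a$. As $\alpha(F_B^+)\le\alpha(F)$, we get
$w(F_B^+)\le\lambda^{-a}w(F)$. Symmetrically, $w(F_B^-)\le\lambda^{-b}w(F)$. Both
$a$ and $b$ are at least $1$ and one of them is at least $m$, so
$\lambda^{-a}+\lambda^{-b}\le1$.]

\medskip
Second, for all graphs $H,F$ and every node $v$ of $H$,
\begin{equation}
\emb(H,F)\le(r-1)\emb(H-v,F)
 +\sum_{B}\emb(H_v^+,F_B^+)\,\emb(H_v^-,F_B^-),\tag*{$(*)_2$}
\end{equation}
where $B$ runs over the sets of $r$ nodes of $F$.

\noindent
[Why? For an embedding $g$ of $H-v$ into $F$, let $X_g$ be the set of nodes $x$
such that $v\mapsto x$ extends $g$ to an embedding of $H$ into $F$. Every integer
$s\ge0$ satisfies $s\le(r-1)+\binom sr$, since for $s\ge r$ a fixed
$(r-1)$-subset of an $s$-set lies in $s-r+1$ of its $r$-subsets. Hence
\[
\emb(H,F)=\sum_g|X_g|\le(r-1)\emb(H-v,F)+\sum_g\binom{|X_g|}{r}.
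\]
The last sum counts the pairs $(g,B)$ with $B\subseteq X_g$ and $|B|=r$. In such
a pair every node of $B$ can serve as the image of $v$. So the range of $g$
avoids $B$, and $g$ embeds $H_v^+$ into $F_B^+$ and $H_v^-$ into $F_B^-$. These
two restrictions determine $g$.]

\medskip
Now let $G$ and $n$ be as in the theorem. For every graph $H$ and every
$F\subseteq G$,
\begin{equation}
\emb(H,F)\le r^{|H|}\,n^{r(w(F)-1)}.\tag*{$(*)_3$}
\end{equation}
[Why? Use induction on $k=|H|$, for all $F\subseteq G$ at once. The case $k=0$
holds because $w(F)\ge1$. For $k\ge1$, put $M=n^{r(w(F)-1)}$ and apply $(*)_2$
with any node $v$. By the induction hypothesis the first term is at most
$(r-1)r^{k-1}M$. Since $|H_v^+|+|H_v^-|=k-1$, the induction hypothesis and
$(*)_1$ bound the term of each $B$ by
\[
r^{k-1}\,n^{r(w(F_B^+)+w(F_B^-)-2)}\le r^{k-1}M\,n^{-r}.
\]
There are at most $n^r$ sets $B$, so
$\emb(H,F)\le(r-1)r^{k-1}M+r^{k-1}M=r^kM$.]

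\medskip
The hypothesis on $G$ gives $w(G)\le\lambda^{2c_1\log n}=\sqrt n$. Therefore, for
every graph $H$,
\begin{equation}
\emb(H,G)\le r^{|H|}\,n^{r\sqrt n}.\tag*{$(*)_4$}
\end{equation}
At most $\emb(H,G)$ subsets of $V^G$ induce a copy of $H$. Letting $H$ run over
the $I(G)$ isomorphism types of induced subgraphs of $G$, we conclude that
\[
\Bigl(1+\frac1r\Bigr)^n=\sum_{S\subseteq V^G}r^{-|S|}
\le\sum_H r^{-|H|}\emb(H,G)\le I(G)\,n^{r\sqrt n}.
\]
The last assertion of the theorem follows because $r\sqrt n\log n=o(n)$.
\end{proof}

\end{document}
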